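\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\To}{\Rightarrow}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cC}{\mathsf{C}}
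\newcommand{\cT}{\mathsf{T}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\Eq}{\mathbb{E}\mathsf{q}}
\newcommand{\CartBicat}{\mathsf{CartBicat}}
\newcommand{\CartEqp}{\mathsf{CartEqp}}
\newcommand{\ProdDbl}{\mathsf{ProdDbl}}
\newcommand{\vp}{\boxminus}
\newcommand{\ten}{{\otimes}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Realizing cartesian bicategories as cartesian equipments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The products of relations, spans, and profunctors have been axiomatized both in
  bicategories and in double categories. Patterson proved that a double category
  with iso-strong finite products has an underlying bicategory that is cartesian
  in the sense of Trimble. We strengthen this theorem to a characterization: a
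  bicategory is cartesian in the original sense of Carboni, Kelly, Walters, and
  Wood if and only if it is cartesian in Trimble's sense, if and only if it is
  equal to the underlying bicategory of a cartesian equipment. Moreover, the
  equipment can be chosen strictly functorially, and the category of cartesian
  bicategories is a localization of the category of cartesian equipments. The main
  tool is a functorial strictification of bicategorical products that leaves the
  objects unchanged.
\end{abstract}

\section{Introduction}

Relations, spans, and profunctors can be multiplied by taking products of the sets
or categories on which they are defined, although this operation is not a product
in the bicategories that they form. Two theories explain what it is instead. The
older one, begun by Carboni and Walters \cite{CW87} and extended beyond the locally
ordered case by Carboni, Kelly, Walters, and Wood \cite{CKWW08}, is the theory of
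\emph{cartesian bicategories}. It uses the left adjoints, or \emph{maps}, as a
substitute for functions. The newer one keeps the functions as the arrows of a
double category and defines products by adjunctions. It includes Aleiferi's
\emph{cartesian double categories} \cite{Ale18} and Patterson's \emph{double
categories with finite products} \cite{Pat24a}.

Much is known about passing from the second theory to the first. Lambert treated
locally posetal cartesian equipments \cite{Lam22}. Patterson then proved that the
underlying bicategory of any double category with iso-strong finite products is
cartesian \cite[Theorem 4.8]{Pat24b}. His theorem uses a definition due to Trimble,
whose comparison with the original one is sketched in \cite{Tri09}. For cartesian
equipments, Nasu has given a direct proof using the original definition
\cite[\S5]{Nas25}.

Less is known in the other direction. Patterson observes that the familiar
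cartesian bicategories seem to come from double categories, and Nasu obtains a
partial converse. Lawler identifies cartesian bicategories with certain cartesian
proarrow equipments \cite[Proposition 4.2.4]{Law15}, in a setting close to
Verity's \cite{Ver92}, by taking the maps as the tight morphisms. But maps compose
associatively only up to isomorphism, and their products are only bicategorical,
whereas the arrows of a cartesian double category form an ordinary category with
ordinary products. Passing to isomorphism classes of maps does not solve the
problem, since it meets a cohomological obstruction (Example~\ref{ex:kernel}).

We prove that the converse nevertheless holds with no further hypothesis. Every
cartesian bicategory is the underlying bicategory of a cartesian equipment, with
the same objects, 1-cells, and 2-cells. Consequently, four conditions on a
bicategory are equivalent: being cartesian in the original sense, being cartesian
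in Trimble's sense, underlying a double category with iso-strong finite products,
and underlying a cartesian equipment (Theorem~\ref{thm:characterization}).

The correspondence extends from individual bicategories to the two theories as a
whole. The underlying bicategory functor $U$ has a strict section $R$, defined on
all cartesian bicategories and cartesian \emph{pseudo}functors
(Theorem~\ref{thm:realization}). In the other order, each double category $\dD$
with iso-strong finite products is joined to $RU\dD$ by a natural span of double
functors that are identities on underlying bicategories
(Theorem~\ref{thm:comparison}). It follows that $U$ is a localization
(Corollary~\ref{cor:localization}). Transformations and modifications correspond
bijectively as well (Proposition~\ref{prop:transformations}).

These results rest on a coherence theorem for bicategorical products
(Theorem~\ref{thm:strictification}). Its starting point is Power's use of the Yoneda
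embedding to replace a bicategory with finite bilimits by a biequivalent 2-category
with finite flexible limits \cite{Pow89}. That argument adds new objects and makes
choices. To avoid adding objects, we enlarge the values of the representables until
the equivalences expressing the universal property of a product can be replaced by
isomorphisms. This is the device of \emph{inflation}, known for categories from
Freyd and Scedrov \cite{FS90}. To remove the dependence on choices, we use the
inflated model only to interpret a freely generated category, and we show that the
interpretation is unique up to a unique isomorphism.

\paragraph{Outline.} In Section~\ref{sec:cartesian}, we recall both definitions of
a cartesian bicategory and prove that Trimble's implies the original.
Section~\ref{sec:strict} contains the strictification theorem and does not involve
double categories. In Section~\ref{sec:equipments}, we characterize cartesian
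equipments, prove the main theorems, and give examples delimiting them.
Appendix~\ref{sec:presentations} reviews how equipments and double functors are
presented by pseudofunctors.

\paragraph{Conventions.} Arrows, 1-cells, and 2-cells are composed in diagrammatic
order. Juxtaposition denotes composition of 1-cells and whiskering, and
$\alpha\cdot\beta$ is the vertical composite of 2-cells. Functors are composed in
applicative order. Associators, unitors, and comparison cells of pseudofunctors are
usually suppressed. Double categories and double functors are pseudo, and $U\dD$ is
the bicategory of objects, proarrows, and globular cells of $\dD$. An
\define{equipment} is a double category in which every arrow has a companion and a
conjoint. To treat nullary and binary products together, \emph{all families are
indexed by a set $I$ that is either $\emptyset$ or $\{1,2\}$}. A family with a common
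domain includes that domain as data, even when $I$ is empty. All structures are
small relative to a fixed universe, and we assume the axiom of choice.

\section{Cartesian bicategories}
\label{sec:cartesian}

Both definitions of a cartesian bicategory can be phrased in terms of squares whose
sides are maps. We use this common language to compare them.

\subsection{Squares and limiting families}

A 1-cell $f$ in a bicategory $\bB$ is a \define{map} if it has a right adjoint
$f^*$, with unit $1\To ff^*$ and counit $f^*f\To 1$. The maps and all 2-cells between
them form a bicategory $\Map\bB$. A family $(p_i\colon z\to x_i)$ in a bicategory
$\bM$ is a \define{product cone} if it induces an equivalence
$\bM(a,z)\to\prod_i\bM(a,x_i)$ for every object $a$. When $I$ is empty, we say that
$z$ is \define{terminal}.

\begin{definition}[Squares]
  Let $m\colon x\to y$ and $n\colon w\to z$ be 1-cells, and let $f\colon x\to w$ and
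  $g\colon y\to z$ be maps. A \define{square} $\alpha\colon m\to n$ \define{over}
  $(f,g)$ is a 2-cell $\alpha\colon mg\To fn$. The set of these is $\Sq_{f,g}(m,n)$.
\end{definition}

Squares are the arrows of the bicategory $\mathbf{G}$ of \cite[\S3]{CKWW08}. A 2-cell
is a square over identities, and each map $f$ gives a square $\id_f\colon 1\to 1$
over $(f,f)$. Given further squares $\alpha'\colon n\to k$ over $(f',g')$ and
$\beta\colon m'\to n'$ over $(g,h)$, there are pastings
\begin{align*}
  \alpha\vp\alpha' &:= (\alpha g')\cdot(f\alpha')\colon m\to k &&\text{over }(ff',gg'),\\
  \alpha\odot\beta &:= (m\beta)\cdot(\alpha n')\colon mm'\to nn' &&\text{over }(f,h),
\end{align*}
which satisfy the interchange law. The \define{transport} of $\alpha$ along
invertible 2-cells $\phi\colon f\To f'$ and $\psi\colon g\To g'$ is the square
$(m\psi^{-1})\cdot\alpha\cdot(\phi n)$ over $(f',g')$. Transport is a bijection
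compatible with both pastings. We write $\alpha\approx\alpha'$ when $\alpha'$ is the
transport of $\alpha$ along specified isomorphisms. Pseudofunctors act on squares,
preserving $\vp$ up to transport along their comparison cells. Finally, taking mates
gives natural bijections
\begin{equation}\label{eq:mates}
  \bB(w,z)(f^*mg,\,n)\cong\Sq_{f,g}(m,n)\cong\bB(x,y)(m,\,fng^*).
\end{equation}
In particular, the functor $f(-)g^*$ is a right adjoint.

\begin{definition}[Limiting families]
  Let $(p_i\colon z\to x_i)$ and $(q_i\colon w\to y_i)$ be families of maps. A family of
  squares $\rho_i\colon k\to m_i$ over $(p_i,q_i)$ is \define{limiting} if the mates
  $k\To p_im_iq_i^*$ form a product cone in $\bB(z,w)$. Equivalently, for every
  $\ell\colon z\to w$, the assignment $\gamma\mapsto(\gamma\vp\rho_i)$ is a bijection
  from the 2-cells $\ell\To k$ to $\prod_i\Sq_{p_i,q_i}(\ell,m_i)$.
\end{definition}

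\begin{lemma}[Properties of limiting families]\label{lem:limiting}
  Let $(\rho_i\colon k\to m_i)$ be a limiting family over $(p_i,q_i)$.
  \begin{enumerate}[(a),noitemsep]
    \item For all maps $f\colon a\to z$ and $g\colon b\to w$ and all $\ell\colon a\to b$,
      the assignment $\gamma\mapsto(\gamma\vp\rho_i)$ is a bijection
      $\Sq_{f,g}(\ell,k)\to\prod_i\Sq_{fp_i,gq_i}(\ell,m_i)$.
    \item Every transport of $(\rho_i)$ is limiting. The limiting families with the same
      $p_i$, $q_i$, and $m_i$ are exactly the families $(\gamma\vp\rho_i)$ with $\gamma$
      an invertible 2-cell.
    \item If $e\colon k'\to k$ is a square over equivalences $(u,u')$ and is invertible
      as a 2-cell, then $(e\vp\rho_i)$ is limiting.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Mates identify $\Sq_{f,g}(\ell,k)$ with the 2-cells $f^*\ell g\To k$ and identify
  $\Sq_{fp_i,gq_i}(\ell,m_i)$ with $\Sq_{p_i,q_i}(f^*\ell g,m_i)$, compatibly with
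  pasting. This proves (a). Part (b) is the invariance and uniqueness of products. In
  (c), the mates of the squares $e\vp\rho_i$ are obtained by applying the equivalence
  $u(-)u'^*$ to the mates of the $\rho_i$ and precomposing with the mate
  $k'\To uku'^*$ of $e$, which is invertible.
\end{proof}

\begin{definition}[Cartesian bicategory]\label{def:cartesian}
  A bicategory $\bB$ is \define{cartesian} if the following conditions hold.
  \begin{enumerate}[(C1),noitemsep]
    \item The bicategory $\Map\bB$ has finite products.
    \item Every hom-category of $\bB$ has finite products.
    \item For every product cone $(p_i)$ in $\Map\bB$, the family $(\id_{p_i})$ is
      limiting.
    \item For all product cones $(p_i)$, $(q_i)$, $(r_i)$ in $\Map\bB$, if $(\rho_i)$ is
      limiting over $(p_i,q_i)$ and $(\sigma_i)$ is limiting over $(q_i,r_i)$, then
      $(\rho_i\odot\sigma_i)$ is limiting.
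  \end{enumerate}
  A pseudofunctor between cartesian bicategories is \define{cartesian} if it
  preserves product cones of maps and finite products in hom-categories. These form a
  category $\CartBicat$.
\end{definition}

\begin{remark}[Agreement with the original definition]\label{rem:original}
  It suffices to check (C3) and (C4) for one chosen product cone over each family of
  objects. Indeed, any other product cone is isomorphic to $(up_i)$ for an
  equivalence $u$. Since $\id_{up_i}=\id_u\vp\id_{p_i}$, condition (C3) transfers by
  Lemma~\ref{lem:limiting}. For (C4), let $u,u',u''$ be such equivalences for the three
  cones, and let $k$ and $\ell$ be the domains of limiting families $(\rho_i)$ and
  $(\sigma_i)$ over the chosen cones. There are invertible squares
  $e\colon uku'^*\to k$ over $(u,u')$ and $e'\colon u'\ell u''^*\to\ell$ over $(u',u'')$.
  Up to transport and invertible 2-cells, the limiting families over the new cones
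  are $(e\vp\rho_i)$ and $(e'\vp\sigma_i)$. Their composite
  $((e\odot e')\vp(\rho_i\odot\sigma_i))$ is limiting by the same lemma.

  Conditions (C1) and (C2) define a \emph{precartesian} bicategory in
  \cite[\S3]{CKWW08}. There the tensor product of 1-cells, and its nullary analogue,
  are defined as the domains of limiting families over chosen product cones. They are
  made into lax functors whose comparison cells are the 2-cells induced by the
  families in (C3) and (C4). The bicategory is called cartesian when these cells are
  invertible \cite[Definition 4.1]{CKWW08}, which is to say when those families are
  limiting. So Definition~\ref{def:cartesian} is the original definition.
\end{remark}

\begin{lemma}[Preserving local products]\label{lem:local}
  Let $F$ be a pseudofunctor between cartesian bicategories. If $F$ preserves finite
  products in hom-categories, then it preserves all limiting families. The converse
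  holds as soon as $F$ preserves the limiting families over some choice of product
  cones.
\end{lemma}
\begin{proof}
  The first statement holds because pseudofunctors preserve mates. For the converse,
  let $m_i\colon x\to y$ be 1-cells, and let $(p_i\colon z\to x)$ and
  $(q_i\colon w\to y)$ be the chosen cones over the constant families. Choose maps $d$
  and $e$ with $dp_i\cong 1_x$ and $eq_i\cong 1_y$, and a product cone
  $k\To p_im_iq_i^*$. Applying the right adjoint $d(-)e^*$ gives a product cone
  \[ dke^*\To dp_im_iq_i^*e^*\cong m_i. \]
  The first cone is preserved by $F$ by hypothesis. Hence so is the second, because
  $(Fd)(-)(Fe)^*$ is also a right adjoint.
\end{proof}

\subsection{From lax adjunctions to universal properties}

An oplax natural transformation $\tau\colon F\To G$ has comparison cells
$\tau_m\colon(Fm)\tau_y\To\tau_x(Gm)$ for $m\colon x\to y$. It is \define{map-valued} if
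its components are maps, in which case $\tau_m$ is a square $Fm\to Gm$ over
$(\tau_x,\tau_y)$. Write $\Delta\colon\bB\to\bB^I$ for the diagonal.

\begin{definition}[Cartesian structure]\label{def:trimble}
  A \define{weak cartesian structure} on $\bB$ consists of, for each of the two index
  sets $I$, a pseudofunctor $\ten\colon\bB^I\to\bB$, map-valued oplax natural
  transformations $\delta\colon 1\To\ten\circ\Delta$ and $\pi_i\colon\ten\To\pr_i$ for
  $i\in I$, and invertible modifications with components
  \[
    \delta_a\,\pi_{j,\Delta a}\cong 1_a\quad(j\in I)
    \qquad\text{and}\qquad
    \delta_{\ten\vec x}\;\ten(\pi_{i,\vec x})_i\cong 1_{\ten\vec x}.
  \]
  A \define{cartesian structure} in the sense of Trimble \cite{Tri09},
  \cite[Definition 4.7]{Pat24b} is a weak one whose modifications satisfy the
  swallowtail identities of a lax adjunction.
\end{definition}

We will never need the swallowtail identities. The first part of the next lemma is a
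standard instance of doctrinal adjunction \cite{Kel74}.

\begin{lemma}[Naturality with respect to squares]\label{lem:oplax}
  Let $\tau\colon F\To G$ be an oplax natural transformation between pseudofunctors.
  Then $\tau_f$ is invertible for every map $f\colon x\to w$. For every square
  $\alpha\colon m\to n$ over $(f,g)$, where $g\colon y\to z$,
  \begin{equation}\label{eq:natural}
    (F\alpha\,\tau_z)\cdot(Ff\,\tau_n)\cdot(\tau_f\,Gn)
    =(Fm\,\tau_g)\cdot(\tau_m\,Gg)\cdot(\tau_x\,G\alpha).
  \end{equation}
  If $\tau$ is map-valued, this says that $F\alpha\vp\tau_n\approx\tau_m\vp G\alpha$
  along $\tau_f$ and $\tau_g$.
\end{lemma}
\begin{proof}
  The inverse of $\tau_f$ is the mate
  \[
    \tau_x\,Gf\To Ff\,Ff^*\,\tau_x\,Gf\To Ff\,\tau_w\,Gf^*\,Gf\To Ff\,\tau_w
  \]
  of $\tau_{f^*}$. Indeed, by the composition axiom for $\tau$, the two composites with
  $\tau_f$ contain $\tau_{f^*f}$ and $\tau_{ff^*}$ respectively. The naturality of $\tau$
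  at the counit and the unit, together with its unit axiom, reduces them to triangle
  identities. Equation~\eqref{eq:natural} is the naturality of $\tau$ at the 2-cell
  $\alpha$, with $\tau_{fn}$ and $\tau_{mg}$ expanded by the composition axiom.
\end{proof}

For cartesian structures, the following theorem is the implication sketched by
Trimble \cite{Tri09}.

\begin{theorem}[Universal properties from lax adjunctions]\label{thm:trimble}
  A bicategory $\bB$ with a weak cartesian structure is cartesian. Moreover, each
  family $(\pi_{i,\vec x})_i$ is a product cone in $\Map\bB$, and each family
  $(\pi_{i,\vec m})_i$ is limiting.
\end{theorem}
\begin{proof}
  \emph{Products of maps.} Pseudofunctors preserve maps, so the assignments
  $f\mapsto(f\pi_{i,\vec x})_i$ and $\vec f\mapsto\delta_a\,\ten\vec f$ define functors in
  both directions between $\Map\bB(a,\ten\vec x)$ and $\prod_i\Map\bB(a,x_i)$. By
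  Lemma~\ref{lem:oplax} and the two modifications, there are natural isomorphisms
  \begin{gather}
    \delta_a\,(\ten\vec f)\,\pi_{j,\vec x}\cong\delta_a\,\pi_{j,\Delta a}\,f_j\cong f_j,
      \label{eq:beta}\\
    \delta_a\,\ten(f\pi_{i,\vec x})_i\cong\delta_a\,(\ten\Delta f)\,\ten(\pi_{i,\vec x})_i
      \cong f\,\delta_{\ten\vec x}\,\ten(\pi_{i,\vec x})_i\cong f.\label{eq:eta}
  \end{gather}
  Thus $(\pi_{i,\vec x})_i$ is a product cone, proving (C1).

  \emph{Limiting families.} Fix $\ell\colon a\to b$ and $\vec m\colon\vec x\to\vec y$. For a
  square $\alpha\colon\ell\to\ten\vec m$, and for a family of squares
  $\alpha_i\colon\ell\to m_i$, each over arbitrary maps, put
  \[
    \Lambda(\alpha):=(\alpha\vp\pi_{i,\vec m})_i,
    \qquad
    \Gamma(\vec\alpha):=\delta_\ell\vp\ten\vec\alpha.
  \]
  The modification axioms say that $\delta_\ell\vp\pi_{j,\Delta\ell}\approx 1_\ell$ and
  $\delta_{\ten\vec m}\vp\ten(\pi_{i,\vec m})_i\approx 1_{\ten\vec m}$. Hence, by
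  Lemma~\ref{lem:oplax},
  \begin{gather*}
    \Lambda(\Gamma\vec\alpha)_j=\delta_\ell\vp\ten\vec\alpha\vp\pi_{j,\vec m}
      \approx\delta_\ell\vp\pi_{j,\Delta\ell}\vp\alpha_j\approx\alpha_j,\\
    \Gamma(\Lambda\alpha)\approx\delta_\ell\vp\ten\Delta\alpha\vp\ten(\pi_{i,\vec m})_i
      \approx\alpha\vp\delta_{\ten\vec m}\vp\ten(\pi_{i,\vec m})_i\approx\alpha.
  \end{gather*}
  The transports are along the isomorphisms \eqref{eq:beta} and \eqref{eq:eta}, which
  depend only on the sides of the squares. Starting from $\Sq_{f,g}(\ell,\ten\vec m)$ and
  applying $\Lambda$, $\Gamma$, and $\Lambda$ in turn, we therefore obtain three functions
  whose two consecutive composites are bijections. So all three are bijections. In
  particular,
  \begin{equation}\label{eq:Lambda}
    \Lambda\colon\Sq_{f,g}(\ell,\ten\vec m)\longrightarrow
      \prod_i\Sq_{f\pi_{i,\vec x},\,g\pi_{i,\vec y}}(\ell,m_i)
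  \end{equation}
  is bijective. Taking $f$ and $g$ to be identities shows that $(\pi_{i,\vec m})_i$ is
  limiting.

  \emph{Local products.} Given $m_i\colon x\to y$, use \eqref{eq:mates},
  \eqref{eq:Lambda}, and transport along $\delta\pi_i\cong1$ to obtain bijections
  \[
    \bB(x,y)\bigl(\ell,\,\delta_x(\ten\vec m)\delta_y^*\bigr)
    \cong\Sq_{\delta_x,\delta_y}(\ell,\ten\vec m)\cong\prod_i\bB(x,y)(\ell,m_i),
  \]
  naturally in $\ell$. This proves (C2).

  \emph{Identities and composites.} The unit and composition axioms of $\pi_i$ say that
  the families $(\id_{\pi_{i,\vec x}})_i$ and $(\pi_{i,\vec m}\odot\pi_{i,\vec n})_i$ arise
  from the limiting families $(\pi_{i,1})_i$ and $(\pi_{i,\vec m\vec n})_i$ by
  precomposing with comparison cells of $\ten$. As these cells are invertible, (C3) and
  (C4) follow from Lemma~\ref{lem:limiting}(b) and Remark~\ref{rem:original}.
\end{proof}

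We combine this with Patterson's theorem. A double category $\dD$ is
\define{cartesian} if both diagonals $\dD\to\dD^I$ have right adjoints in the
2-category of double categories, double functors, and natural transformations. The
definition of iso-strong finite products is in \cite[\S7]{Pat24a}. We use it only
through the following published facts.

\begin{theorem}[Patterson]\label{thm:patterson}\leavevmode
  \begin{enumerate}[(a),noitemsep]
    \item A double category with iso-strong finite products is cartesian, and its
      diagonal and projection arrows have companions and conjoints
      \cite[\S7 and Corollary 8.4]{Pat24a}.
    \item Every cartesian equipment has iso-strong finite products
      \cite[Corollary 8.7]{Pat24a}.
    \item If $\dD$ has iso-strong finite products, then $U\dD$ has a cartesian structure
      in which the 1-cells $\pi_{i,\vec x}$ are companions of the projection arrows
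      \cite[Theorem 4.8 and its proof]{Pat24b}.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:forward}
  If $\dD$ has iso-strong finite products, then $U\dD$ is cartesian, and the companions
  of the projections form product cones in $\Map U\dD$.\qed
\end{corollary}

\section{From bicategorical products to strict products}
\label{sec:strict}

Let $\bM$ be a bicategory with finite products. We will construct a category with the
same objects, in which every 1-cell of $\bM$ is represented by an arrow and every
product cone by an ordinary product cone. Categories are regarded as bicategories
with only identity 2-cells.

\subsection{Inflating the representables}

\begin{definition}[Markings]
  A \define{generator} of $\bM$ is either a 1-cell $f$ or a pair $(c,i)$, where
  $c=(p_i\colon z\to x_i)$ is a product cone and $i\in I$. The \define{value} $|g|$ of a
  generator $g$ is $f$ or $p_i$, respectively. A \define{marking} of a category $\cC$ by
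  $\bM$ consists of a function $h$ from the objects of $\bM$ to those of $\cC$ and, for
  each generator $g$ with $|g|\colon x\to y$, an arrow $[g]\colon hx\to hy$. We require
  that for every product cone $c$ in $\bM$ with vertex $z$, the \define{marked cone}
  $([c,i])_i$ with vertex $hz$ be a product cone in $\cC$.
\end{definition}

Note that a marking is not required to respect composition, and that different cones
use different generators even when they share a leg.

\begin{proposition}[Inflation]\label{prop:inflation}
  There are a category $\cC$ with the same objects as $\bM$, a marking of $\cC$ by $\bM$
  and a pseudofunctor $\Psi\colon\cC\to\bM$ that are both the identity on objects, and
  an invertible 2-cell $\Psi[g]\cong|g|$ for every generator $g$.
\end{proposition}
\begin{proof}
  Let $\bH$ be the 2-category of pseudofunctors $\bM^{\mathrm{op}}\to\mathbf{Cat}$,
  pseudonatural transformations, and modifications. It has strict products, computed
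  pointwise. Choose an infinite cardinal $\lambda$ at least as large as the set of
  1-cells of $\bM$, and let $\mathsf{E}$ be the category with $\lambda$ objects and exactly
  one arrow between any two of them. For each object $x$, define $P_x\in\bH$ by
  \[
    P_x(a):=\begin{cases}
      \mathsf{1} & \text{if $x$ is terminal in $\bM$,}\\
      \bM(a,x)\times\mathsf{E} & \text{otherwise.}
    \end{cases}
  \]
  In both cases, $P_x$ is equivalent in $\bH$ to the representable $\bM(-,x)$. In the
  second case, every isomorphism class of objects of $P_x(a)$ has exactly $\lambda$
  elements.

  Let $\bK$ be the 2-category with the objects of $\bM$ and with
  $\bK(x,y):=\bH(P_x,P_y)$. Conjugating the Yoneda embedding \cite[Chapter 8]{JY21} by
  these equivalences gives a pseudofunctor $J\colon\bM\to\bK$ that is the identity on
  objects and an equivalence on hom-categories. Choosing adjoint inverses on
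  hom-categories gives a pseudofunctor $\Psi\colon\bK\to\bM$, the identity on objects,
  with $\Psi Jf\cong f$ for all $f$. Let $\cC$ be the underlying category of $\bK$,
  restrict $\Psi$ to it, and put $[f]:=Jf$ for each 1-cell $f$.

  Now let $c=(p_i\colon z\to x_i)$ be a product cone, and let
  $u\colon P_z\to\prod_iP_{x_i}$ be the transformation with projections $Jp_i$. Each
  component $u_a$ is an equivalence, by the definition of a product cone. We claim that
  $u_a$ is naturally isomorphic to an \emph{isomorphism} of categories.

  If $z$ is terminal, then $\prod_i\bM(a,x_i)\simeq\mathsf{1}$ for every $a$. So each factor
  is nonempty and has singleton hom-sets, and each $x_i$ is terminal. The domain and
  codomain of $u_a$ are then both terminal categories, and the claim holds. If $z$ is not
  terminal, then some $x_i$ is not terminal. In this case, every isomorphism class in
  the domain or the codomain of $u_a$ has exactly $\lambda$ elements. Since $u_a$ induces
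  a bijection on isomorphism classes, we can choose a bijection $v_a$ on objects together
  with isomorphisms $u_a(o)\cong v_a(o)$. Conjugating by these makes $v_a$ into a fully
  faithful functor, bijective on objects and naturally isomorphic to $u_a$. This proves
  the claim.

  Transferring the pseudonaturality cells of $u$ along the isomorphisms $u_a\cong v_a$
  gives a pseudonatural transformation $v$ and an invertible modification $u\cong v$.
  Moreover, $v$ has a strict inverse. Its components are the functors $v_a^{-1}$, and its
  pseudonaturality cells are the inverses of those of $v$, whiskered on both sides by
  these functors. Therefore the arrows $[c,i]:=v\,\pr_i\colon P_z\to P_{x_i}$ form a
  product cone in the underlying category of $\bH$, and hence in $\cC$. Finally,
  $[c,i]\cong Jp_i$, so that $\Psi[c,i]\cong p_i$.
\end{proof}

\subsection{Strictifying functorially}

The category just constructed depends on a cardinal and on many choices. We replace
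it by a universal one.

\begin{construction}[The free marked category]\label{con:free}
  Categories with the same objects as $\bM$, marked by $\bM$ with $h$ the identity, are
  the algebras of a many-sorted equational theory. There is one sort for each pair of
  objects. The operations are composition, identities, the constants $[g]$, and a
  tupling operation $\langle-\rangle_c$ for each product cone $c$ and each source object.
  The equations are the category axioms together with
  \[
    \langle (t_i)_i\rangle_c\,[c,j]=t_j,\qquad \langle(t\,[c,i])_i\rangle_c=t.
  \]
  Let $\cT(\bM)$ be the initial algebra. For any category $\cC$ marked by $\bM$, there is a
  unique functor $\cT(\bM)\to\cC$ that acts as $h$ on objects and preserves the arrows
  $[g]$. To see this, pull $\cC$ back along $h$ to obtain an algebra, and note that a
  functor preserving the marked cones automatically preserves tupling.

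  Every family of objects has a marked cone over it. So $\cT(\bM)$ has finite products,
  and each of its product cones is isomorphic to a marked one. A product-preserving
  pseudofunctor $F\colon\bM\to\bN$ sends generators to generators, with $|Fg|=F|g|$. It
  thus induces a product-preserving functor $\cT(F)\colon\cT(\bM)\to\cT(\bN)$ with
  $\cT(F)[g]=[Fg]$. By uniqueness, $\cT$ strictly preserves composites and identities.
\end{construction}

Let $\Phi\colon\cC\to\bN$ and $\Psi\colon\cC'\to\bN$ be pseudofunctors, where the
categories $\cC$ and $\cC'$ have the same objects and the pseudofunctors agree on them.
The \define{matching category} $\cC\times_\bN\cC'$ has these same objects. Its arrows are
triples $(f,g,\theta)$, with $f$ in $\cC$, with $g$ in $\cC'$ having the same source and
target, and with $\theta\colon\Phi f\To\Psi g$ invertible. The 2-cells are composed
horizontally, using the comparison cells of $\Phi$ and $\Psi$. When $\cC=\cC'$, an
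\define{invertible icon} $\Phi\To\Psi$ \cite{Lac10} is a family of invertible 2-cells
$\theta_f\colon\Phi f\To\Psi f$ such that $f\mapsto(f,f,\theta_f)$ is a functor.

\begin{lemma}[Matching product cones]\label{lem:matching}
  A family of arrows $(f_i,g_i,\theta_i)\colon z\to x_i$ is a product cone in
  $\cC\times_\bN\cC'$ whenever $(f_i)$, $(g_i)$, and $(\Psi g_i)$ are product cones in $\cC$,
  $\cC'$, and $\bN$.
\end{lemma}
\begin{proof}
  Given a cone $(s_i,t_i,\sigma_i)$ over the $x_i$, there are unique arrows $s$ and $t$
  with $sf_i=s_i$ and $tg_i=t_i$. A 2-cell $\sigma\colon\Phi s\To\Psi t$ completes them to a
  factorization exactly when it is invertible and
  \[ \sigma\,(\Psi g_i)=\bigl((\Phi s)\,\theta_i^{-1}\bigr)\cdot\sigma_i \qquad(i\in I). \]
  Whiskering with the cone $(\Psi g_i)$ is fully faithful, so there is exactly one
  solution $\sigma$. It is invertible because the right-hand sides are.
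\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigidity}
  Let $\Phi,\Psi\colon\cT(\bM)\to\bN$ be pseudofunctors that agree on objects, with $\Psi$
  preserving finite products. For any invertible 2-cells
  $\theta_g\colon\Phi[g]\To\Psi[g]$, indexed by the generators, there is a unique
  invertible icon $\Phi\To\Psi$ whose component at each $[g]$ is $\theta_g$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:matching}, the triples $([g],[g],\theta_g)$ are a marking of
  $\cT(\bM)\times_\bN\cT(\bM)$. So there is a unique functor from $\cT(\bM)$ that preserves
  this marking. Its composites with the two projections preserve the marking of
  $\cT(\bM)$, hence are identities. Such a functor is exactly an icon of the required kind.
\end{proof}

\begin{theorem}[Functorial strictification]\label{thm:strictification}
  For each bicategory $\bM$ with finite products, there are a product-preserving
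  pseudofunctor $\Phi_\bM\colon\cT(\bM)\to\bM$, which is the identity on objects, and
  invertible 2-cells $\kappa_g\colon\Phi_\bM[g]\To|g|$. For each product-preserving
  pseudofunctor $F\colon\bM\to\bN$, there is an invertible icon
  \[ \theta^F\colon F\circ\Phi_\bM\To\Phi_\bN\circ\cT(F). \]
  These icons satisfy $\theta^{1}=1$ and
  $\theta^{G\circ F}_t=G(\theta^F_t)\cdot\theta^G_{\cT(F)t}$ for every arrow $t$.
\end{theorem}
\begin{proof}
  For each $\bM$, choose data as in Proposition~\ref{prop:inflation}. Let $\Phi_\bM$ be the
  composite of $\Psi$ with the functor $\cT(\bM)\to\cC$ induced by the marking, and let
  $\kappa_g$ be the given 2-cells. They show that $\Phi_\bM$ sends marked cones to product
  cones, so it preserves finite products.

  By Lemma~\ref{lem:rigidity}, there is a unique invertible icon $\theta^F$ with
  $\theta^F_{[g]}=F(\kappa_g)\cdot\kappa_{Fg}^{-1}$. In each of the two equations, both sides
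  are invertible icons. They agree on generators, since
  \[
    GF(\kappa_g)\cdot G(\kappa_{Fg})^{-1}\cdot G(\kappa_{Fg})\cdot\kappa_{GFg}^{-1}
    =GF(\kappa_g)\cdot\kappa_{GFg}^{-1}
  \]
  and $\kappa_g\cdot\kappa_g^{-1}=1$. So they are equal by the same lemma.
\end{proof}

\section{From cartesian bicategories to cartesian equipments}
\label{sec:equipments}

We now apply the strictification theorem to the bicategory of maps. As recalled in
Appendix~\ref{sec:presentations}, a pseudofunctor $\Phi\colon\cC\to\Map\bB$ that is the
identity on objects presents an equipment $\Eq(\Phi)$. Its arrows are those of $\cC$, its
underlying bicategory is $\bB$, and its cells with sides $f$ and $g$ are the squares over
$(\Phi f,\Phi g)$. Every equipment arises in this way. Double functors correspond to
triples $(H,F,\theta)$, comprising a functor on arrows, a pseudofunctor on underlying
bicategories, and an invertible icon $F\circ\Phi\To\Phi'\circ H$.

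\subsection{Recognizing cartesian equipments}

We use the usual elementary description of cartesian double categories
\cite{GP04}, \cite[Chapter 4]{Ale18}. Write $\dD_0$ for the category of objects and arrows
and $\dD_1$ for that of proarrows and cells. A choice of product cones in $\dD_0$, and of
product cones in $\dD_1$ lying over them, determines lax right adjoints to the
diagonals. Their comparison cells are induced by the external identities and external
composites of the chosen cones. Thus $\dD$ is cartesian just when such a choice exists
for which these identities and composites are again product cones in $\dD_1$. A double
functor $G$ is \define{cartesian} if $G_0$ and $G_1$ preserve finite products.

\begin{lemma}[Products of proarrows]\label{lem:products}
  Let $(p_i)$ and $(q_i)$ be product cones in $\cC$. A family of cells
  $\rho_i\colon k\to m_i$ in $\Eq(\Phi)$ with sides $p_i$ and $q_i$ is a product cone in
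  $\Eq(\Phi)_1$ if and only if it is limiting.
\end{lemma}
\begin{proof}
  Consider cells $\sigma_i\colon\ell\to m_i$ with sides $f_i$ and $g_i$. Any factorization of
  them through $(\rho_i)$ has as its sides the unique arrows $f$ and $g$ with $fp_i=f_i$ and
  $gq_i=g_i$. If $(\rho_i)$ is limiting, then Lemma~\ref{lem:limiting}(a), with transport
  along the comparison cells of $\Phi$, gives exactly one factorization. Conversely,
  suppose that $(\rho_i)$ is a product cone. When $f_i=p_i$ and $g_i=q_i$, the unique
  factorization is globular, which says that $(\rho_i)$ is limiting.
\end{proof}

\begin{proposition}[Recognition]\label{prop:recognition}\leavevmode
  \begin{enumerate}[(a),noitemsep]
    \item The equipment $\Eq(\Phi)$ is cartesian if and only if $\bB$ is cartesian, $\cC$
      has finite products, and $\Phi\colon\cC\to\Map\bB$ preserves them.
    \item A double functor $(H,F,\theta)$ between cartesian equipments is cartesian if and
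      only if $H$ preserves finite products and $F$ is cartesian.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) If $\Eq(\Phi)$ is cartesian, then the three conditions hold by
  Theorem~\ref{thm:patterson}(b) and Corollary~\ref{cor:forward}, since $\Phi p$ is a
  companion of $p$. Conversely, assume the conditions and choose product cones in $\cC$.
  By (C2), there are limiting families over their images, and these are product cones in
  $\Eq(\Phi)_1$ by Lemma~\ref{lem:products}. The images are product cones in $\Map\bB$, so
  (C3) and (C4) apply. By Lemma~\ref{lem:products} again, they say that the external
  identities and composites of the chosen cones are product cones.

  (b) Both conditions include that $H$ preserves finite products, so assume this. For a
  product cone $(p_i)$ in $\cC$, the cone $(F\Phi p_i)\cong(\Phi'Hp_i)$ is then a product cone
  of maps. Every product cone in $\Map\bB$ is equivalent to one of the form $(\Phi p_i)$,
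  so $F$ preserves all of them. By Lemma~\ref{lem:products}, the double functor preserves
  products of proarrows just when $F$ preserves the limiting families over cones of this
  form. By Lemma~\ref{lem:local}, that happens just when $F$ preserves finite products in
  hom-categories.
\end{proof}

Let $\ProdDbl$ be the category of double categories with iso-strong finite products and
cartesian double functors, and let $\CartEqp$ be its full subcategory of cartesian
equipments. For a double category $\dD$, let $\dD^\flat$ comprise all objects and
proarrows, the arrows having both a companion and a conjoint, and all cells whose sides
are such arrows.

\begin{lemma}[Restricting to an equipment]\label{lem:flat}
  The assignment $\dD\mapsto\dD^\flat$ is a functor $\ProdDbl\to\CartEqp$. The inclusions
  $\dD^\flat\to\dD$ are cartesian, natural, and the identity on underlying bicategories.
\end{lemma}
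\begin{proof}
  The arrows with companions and conjoints are closed under identities and composition
  and are preserved by double functors. So $\dD^\flat$ is an equipment, and double functors
  restrict. In particular, the product double functors $\dD^I\to\dD$ restrict. The units and
  counits of their adjunctions restrict as well, by Theorem~\ref{thm:patterson}(a). Hence
  $\dD^\flat$ is cartesian, with the same products as $\dD$.

  Let $G\colon\dD\to\dE$ be cartesian. The comparison arrows $G\prod_ix_i\to\prod_iGx_i$ lie in
  $\dE^\flat$ and are invertible in $\dE$. A companion of an invertible arrow is a conjoint of
  its inverse, and dually \cite[Lemma 3.20]{Shu10}, so the inverses also lie in
  $\dE^\flat$. The comparison cells for proarrows are then invertible in $\dE^\flat$ too.
  Thus the restriction of $G$ is cartesian.
\end{proof}

By this lemma and Proposition~\ref{prop:recognition}, taking underlying bicategories is a
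functor
\[ U\colon\ProdDbl\to\CartBicat. \]

\subsection{Realizing cartesian bicategories}

Following Nasu \cite{Nas25}, call an equipment \define{map-complete} if every map in its
underlying bicategory is a companion of some arrow.

\begin{theorem}[Realization]\label{thm:realization}
  There is a functor $R\colon\CartBicat\to\CartEqp$ such that $U\circ R$ is the identity
  functor. Each equipment $R\bB$ is map-complete.
\end{theorem}
\begin{proof}
  Let $\bB$ be cartesian. By (C1), Theorem~\ref{thm:strictification} applies to
  $\bM:=\Map\bB$. Put $R\bB:=\Eq(\Phi_\bM)$. Its underlying bicategory is $\bB$, and it is
  cartesian by Proposition~\ref{prop:recognition}(a). It is map-complete because each map
  $f$ is isomorphic to the companion $\Phi_\bM[f]$ of the arrow $[f]$.

  A cartesian pseudofunctor $F$ restricts to a product-preserving pseudofunctor between the
  bicategories of maps, which we also call $F$. Let $RF$ be the double functor presented
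  by $(\cT(F),F,\theta^F)$. It has underlying pseudofunctor $F$ and is cartesian by
  Proposition~\ref{prop:recognition}(b). The functoriality of $\cT$ and the two equations in
  Theorem~\ref{thm:strictification} say exactly that $R$ preserves identities and composites.
\end{proof}

The characterization announced in the introduction now follows.

\begin{theorem}[Characterization of cartesian bicategories]\label{thm:characterization}
  For a bicategory $\bB$, the following are equivalent.
  \begin{enumerate}[(i),noitemsep]
    \item $\bB$ is cartesian in the sense of Carboni, Kelly, Walters, and Wood.
    \item $\bB$ is the underlying bicategory of a map-complete cartesian equipment.
    \item $\bB$ is the underlying bicategory of a cartesian equipment.
    \item $\bB$ is the underlying bicategory of a double category with iso-strong finite
      products.
    \item $\bB$ admits a cartesian structure in the sense of Trimble.
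    \item $\bB$ admits a weak cartesian structure.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:realization} gives (i)$\To$(ii), Theorem~\ref{thm:patterson} gives
  (iii)$\To$(iv)$\To$(v), and Theorem~\ref{thm:trimble} gives (vi)$\To$(i). The other two
  implications in the cycle are trivial.
\end{proof}

\subsection{Comparing realizations}

Many double categories can have the same underlying bicategory. We show next that all of
them can be compared with the standard realization, naturally and without changing that
bicategory.

\begin{theorem}[Comparison]\label{thm:comparison}
  There are a functor $P\colon\ProdDbl\to\CartEqp$ and natural transformations
  \[ \dD\longleftarrow P\dD\longrightarrow RU\dD \]
  whose components are cartesian double functors that are the identity on underlying
  bicategories. If $\dD$ is a map-complete equipment, then so is $P\dD$, and both components
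  are surjective on arrows and bijective on cells with a given boundary.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:flat}, it suffices to construct the span on $\CartEqp$. By
  Proposition~\ref{prop:presentations}, we may then assume that $\dD=\Eq(\Psi)$ for some
  $\Psi\colon\cC\to\bM$, where $\bM=\Map\bB$ and $\bB=U\dD$. Form the matching category
  \[ \cA:=\cC\times_\bM\cT(\bM), \]
  whose arrows are triples $(f,t,\sigma\colon\Psi f\cong\Phi_\bM t)$, and put
  $P\dD:=\Eq(\Phi_\bM\circ\pr_2)$. The leg to $R\bB$ is presented by $(\pr_2,1_\bB,1)$. The leg to
  $\dD$ is presented by $\pr_1$, by $1_\bB$, and by the icon whose component at $(f,t,\sigma)$ is
  $\sigma^{-1}$.

  Let $(p_i)$ be a product cone in $\cC$. By Proposition~\ref{prop:recognition}(a), its image
  $c:=(\Psi p_i)$ is a product cone in $\bM$. It therefore has a marked cone in $\cT(\bM)$
  \emph{with the same vertex}. By Lemma~\ref{lem:matching}, the triples
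  \begin{equation}\label{eq:cones}
    (p_i,\ [c,i],\ \kappa_{c,i}^{-1})
  \end{equation}
  form a product cone in $\cA$. So $\cA$ has finite products, preserved by both projections.
  By Proposition~\ref{prop:recognition}, the equipment $P\dD$ and the two legs are cartesian.

  Given a cartesian double functor $G=(H,F,\chi)\colon\Eq(\Psi)\to\Eq(\Psi')$, define a functor
  $\cA\to\cA'$ by
  \[
    (f,t,\sigma)\longmapsto
    \bigl(Hf,\ \cT(F)t,\ \chi_f^{-1}\cdot F\sigma\cdot\theta^F_t\bigr).
  \]
  This is functorial because $\chi$ and $\theta^F$ are icons. It sends the cones
  \eqref{eq:cones} to product cones by Lemma~\ref{lem:matching}. Together with $F$ and the icon
  with components $\theta^F_t$, it presents a cartesian double functor $PG$. The composition
  laws for $\chi$ and $\theta^F$, in Definition~\ref{def:presentation} and
  Theorem~\ref{thm:strictification}, show that $P$ is a functor.

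  The legs to $RU\dD$ are natural by construction. For the legs to $\dD$, both ways around the
  naturality square have the same functor on arrows and the same underlying pseudofunctor.
  Their icons agree at $(f,t,\sigma)$ because
  \[
    \theta^F_t\cdot\bigl(\chi_f^{-1}\cdot F\sigma\cdot\theta^F_t\bigr)^{-1}
    =F\sigma^{-1}\cdot\chi_f.
  \]

  Finally, both legs act on cells by transport, which is bijective. An arrow $f$ of $\cC$ lifts
  to $(f,[\Psi f],\kappa^{-1}_{\Psi f})$. If $\dD$ is map-complete, then for every arrow $t$ of
  $\cT(\bM)$ the map $\Phi_\bM t$ is isomorphic to some $\Psi f$, so $t$ also lifts. It follows
  that $P\dD$ is map-complete, as $R\bB$ is.
\end{proof}

\begin{corollary}[Localization]\label{cor:localization}
  The functor $U\colon\ProdDbl\to\CartBicat$ is a localization at the class $W$ of double
  functors whose underlying pseudofunctors are identities. That is, for every category
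  $\mathsf{X}$, precomposition with $U$ is an equivalence from the category of functors
  $\CartBicat\to\mathsf{X}$ to the category of functors $\ProdDbl\to\mathsf{X}$ that invert $W$.
  The same holds for the full subcategories of cartesian equipments and of map-complete
  cartesian equipments.
\end{corollary}
\begin{proof}
  Precomposition with $U$ is faithful because $U\circ R=1$. If $K$ inverts $W$, then the natural
  span gives $K\cong K\circ R\circ U$, so precomposition is essentially surjective. Given a
  transformation $\nu\colon L\circ U\To L'\circ U$, naturality along the two legs gives
  $\nu_\dD=\nu_{P\dD}=\nu_{RU\dD}$. So $\nu$ is the whiskering of $(\nu_{R\bB})_\bB$ by $U$, and
  precomposition is full. Both subcategories contain the image of $R$ and are closed under $P$,
  so the same argument applies to them.
\end{proof}

For higher cells no localization is needed. An \emph{oplax protransformation} from $G$ to
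$G'$ \cite[Definition 2.1]{Pat24b} consists of an oplax natural transformation
$\tau\colon UG\To UG'$ and, for each arrow $f\colon x\to w$, a cell $\tau_x\to\tau_w$ with sides
$Gf$ and $G'f$. These cells must be functorial in $f$ and must make the comparisons $\tau_m$
natural with respect to all cells. A modification with identity sides is a modification of
the underlying transformations that also commutes with these cells.

\begin{proposition}[Lifting transformations]\label{prop:transformations}
  Let $G,G'\colon\dD\to\dE$ be double functors between equipments. Every oplax natural
  transformation $UG\To UG'$ underlies exactly one oplax protransformation from $G$ to $G'$, and
  every modification between such transformations is a modification of the protransformations.
\end{proposition}
\begin{proof}
  Use presentations, write $F=UG$ and $F'=UG'$, and denote the companion of an arrow $f$ again by
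  $f$. After transport along the icons presenting $G$ and $G'$, the additional cells are 2-cells
  $t_f\colon\tau_x(F'f)\To(Ff)\tau_w$. Naturality at a cell $\alpha\colon m\to n$ with sides $f$ and
  $g$ is the equation
  \[
    (\tau_m\,F'g)\cdot(\tau_x\,F'\alpha)\cdot(t_f\,F'n)
    =(Fm\,t_g)\cdot(F\alpha\,\tau_z)\cdot(Ff\,\tau_n).
  \]
  When $\alpha$ is the identity 2-cell of $f$, read as a square $f\to1$ over $(f,1)$, this says that
  $\tau_f\cdot t_f=1$. By Lemma~\ref{lem:oplax}, we must have $t_f=\tau_f^{-1}$. With this
  definition, the displayed equation is equivalent to \eqref{eq:natural}, and functoriality in
  $f$ follows from the axioms of $\tau$. A modification commutes with the cells $\tau_f$, hence
  with their inverses.
\end{proof}

The same bijection restricts to pseudo transformations. Thus, on the full subcategory spanned by
the equipments $R\bB$, the functor $U$ is bijective on objects, surjective on morphisms, and
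bijective on transformations and modifications.

\begin{remark}[Infinite products]
  For equipments, all of these results hold when the two index sets are replaced by an arbitrary
  set of index sets, in the definitions on both sides. The weak cartesian structure on the
  underlying bicategory is then supplied by \cite[Corollary 3.5]{Pat24b}, which transposes any
  adjunction of double functors between equipments into a lax adjunction. The theory in
  Construction~\ref{con:free} becomes infinitary but still has an initial algebra. The size of $I$
  enters only in Proposition~\ref{prop:inflation}, where we need $\lambda^{|I|}=\lambda$ for each
  nonempty $I$. It is enough to take $\lambda=2^\mu$ for a sufficiently large $\mu$.
\end{remark}

\subsection{Limits of the correspondence}

Condition (iv) of Theorem~\ref{thm:characterization} cannot be weakened in either of the two
evident ways. Asking only for a cartesian double category is not enough: the category of finite
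sets, given only identity proarrows, is one whose underlying bicategory is discrete and has no
terminal object. Nor is it enough to ask for normal lax products, even in an equipment.

\begin{example}[Normal lax products]
  For a finite set $X$, let $VX\subseteq X^3$ be the set of triples whose entries are not all
  distinct. This defines a functor $V$. Let $\bB$ have finite sets as objects, with $\bB(X,Y)$ the
  poset of relations from $VX$ to $VY$, and let $\Phi$ send a function $f$ to the graph of $Vf$. By
  Lemma~\ref{lem:products}, the equipment $\Eq(\Phi)$ has finite products of objects and of
  proarrows, so it has lax finite products \cite[Corollary 8.7]{Pat24a}. They are normal, that is,
  they preserve identity proarrows, because each function $V(\prod_iX_i)\to\prod_iVX_i$ is
  injective.

  However, $\bB$ fails even (C1). The maps from $X$ to $Y$ are the functions $VX\to VY$. If $X$ has
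  $n$ elements, then $VX$ has $3n^2-2n$, giving the sizes $0,1,8,21,40,65,\dots$. A product of the
  two-element set with itself would receive exactly $64$ maps from the one-element set, and no
  object does.
\end{example}

In the other direction, an arrow of $R\bB$ is generally not determined by the isomorphism class
of its companion. This redundancy cannot be removed.

\begin{example}[Isomorphism classes of maps]\label{ex:kernel}
  Let $\bB$ be the cartesian bicategory of finite groups, viewed as one-object categories, and
  profunctors. Homomorphisms give maps in $\bB$, and the 2-cells between them are conjugations. We
  claim that no map-complete equipment $\Eq(\Phi)$ with underlying bicategory $\bB$ has its arrows
  determined by the isomorphism classes of their companions. The reason is the classical
  obstruction to realizing an abstract kernel by a group extension \cite{EM47}.

  Let $G=\langle r,s\mid r^8=s^2=1,\ srs=r^{-1}\rangle$, and define an automorphism by
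  $\varphi(r)=r^5$ and $\varphi(s)=rs$. Then $\varphi^2$ fixes $r$ and sends $s$ to $r^6s$, so it is
  conjugation by $r^3$ or $r^7$ and by no other element. In an equipment of the stated kind, there
  would be an arrow $u$ with $\Phi u\cong\varphi$ and hence with $uu=1$. After transporting $\Phi$
  along isomorphisms, we may assume that $\Phi u=\varphi$ and that $\Phi$ strictly preserves
  identities. The comparison cell at $(u,u)$ is then given by an element $g\in\{r^3,r^7\}$, and the
  associativity axiom at $(u,u,u)$ says that $\varphi(g)=g$. But $\varphi$ exchanges $r^3$ and $r^7$.
\end{example}

\appendix

\section{Presenting equipments by pseudofunctors}
\label{sec:presentations}

The relationship between equipments as double categories and as pseudofunctors goes back to Wood
\cite{Woo82}, Verity \cite{Ver92}, and Shulman \cite[Appendix C]{Shu08}; see also \cite{Law15}. We
record the version used above, including its morphisms. Nothing in this appendix is new.

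\begin{definition}[Presentations]\label{def:presentation}
  A \define{presentation} consists of a category $\cC$, a bicategory $\bB$ with the same objects, and
  a pseudofunctor $\Phi\colon\cC\to\Map\bB$ that is the identity on objects. A \define{morphism}
  $(H,F,\theta)\colon\Phi\to\Phi'$ consists of a functor $H\colon\cC\to\cC'$, a pseudofunctor
  $F\colon\bB\to\bB'$ agreeing with $H$ on objects, and an invertible icon
  $\theta\colon F\circ\Phi\To\Phi'\circ H$. Its composite with $(H',F',\theta')$ consists of $H'\circ H$,
  $F'\circ F$, and the icon with components $F'(\theta_f)\cdot\theta'_{Hf}$.
\end{definition}

\begin{construction}[The presented equipment]
  The double category $\Eq(\Phi)$ has the objects and arrows of $\cC$, has the 1-cells of $\bB$ as
  proarrows, and has the squares over $(\Phi f,\Phi g)$ as cells with sides $f$ and $g$. External
  composition is $\odot$, and the external identity on $f$ is $\id_{\Phi f}$. Internal composition is
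  $\vp$ followed by transport along the comparison cells of $\Phi$. It is associative and unital by
  the pseudofunctor axioms. We identify globular cells with the 2-cells of $\bB$ by transport along
  $\Phi1\cong1$, and we use the associators and unitors of $\bB$. Then $U\Eq(\Phi)=\bB$.

  The identity 2-cell of $\Phi f$ can be read as a square $1\to\Phi f$ over $(1,\Phi f)$ and as a square
  $\Phi f\to1$ over $(\Phi f,1)$. These exhibit $\Phi f$ as a companion of $f$. The unit and counit of
  $\Phi f\dashv(\Phi f)^*$ likewise exhibit $(\Phi f)^*$ as a conjoint. So $\Eq(\Phi)$ is an equipment.

  A morphism $(H,F,\theta)$ gives a double functor that acts by $H$ on arrows, acts by $F$ on
  proarrows, and sends a cell $\alpha$ with sides $f$ and $g$ to the transport of $F\alpha$ along
  $(\theta_f,\theta_g)$. It preserves internal composition because $\theta$ is an icon, and its
  comparison cells are those of $F$. This assignment preserves composites and identities.
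\end{construction}

\begin{proposition}[Equipments and presentations]\label{prop:presentations}
  The functor $\Eq$ from presentations to equipments and double functors is fully faithful. Every
  equipment is isomorphic to some $\Eq(\Phi)$, by an isomorphism that is the identity on arrows and on
  the underlying bicategory.
\end{proposition}
\begin{proof}
  Recall that two companions of an arrow are related by a unique globular isomorphism compatible with
  their binding cells, and that identities and composites of companions are companions
  \cite[\S3]{Shu10}. So, in an equipment $\dD$, a choice of companions is a pseudofunctor
  $\Phi\colon\dD_0\to U\dD$. It takes values in maps, the right adjoints being the conjoints. Pasting
  with binding cells is a bijection from the cells with sides $f$ and $g$ to the squares over
  $(\Phi f,\Phi g)$, and it respects both compositions \cite[Lemmas A.4, A.8, and A.11]{Pat24b}. This
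  gives the isomorphism $\dD\cong\Eq(\Phi)$.

  Now let $G\colon\Eq(\Phi)\to\Eq(\Phi')$ be a double functor, and put $H:=G_0$ and $F:=UG$. Since $G$
  preserves companion pairs, both $F\Phi f$ and $\Phi'Hf$ are companions of $Hf$. Let $\theta_f$ be the
  canonical isomorphism between them. The icon axioms hold by the uniqueness of such isomorphisms.
  Every cell is a pasting of a globular cell with binding cells, so $G$ is the double functor given by
  $(H,F,\theta)$. Conversely, the double functor given by a triple determines $H$ and $F$, and it
  determines $\theta_f$ as the image of the binding cell $\Phi f\to1$.
\end{proof}

\begin{thebibliography}{CKWW08}

\bibitem[Ale18]{Ale18} E.~Aleiferi.
\emph{Cartesian double categories with an emphasis on characterizing spans}.
PhD thesis, Dalhousie University, 2018. arXiv:1809.06940.

\bibitem[CKWW08]{CKWW08} A.~Carboni, G.~M.~Kelly, R.~F.~C.~Walters, and R.~J.~Wood.
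Cartesian bicategories II. \emph{Theory Appl. Categ.} 19 (2008), 93--124.

\bibitem[CW87]{CW87} A.~Carboni and R.~F.~C.~Walters.
Cartesian bicategories I. \emph{J. Pure Appl. Algebra} 49 (1987), 11--32.

\bibitem[EM47]{EM47} S.~Eilenberg and S.~Mac~Lane.
Cohomology theory in abstract groups II: Group extensions with a non-abelian kernel.
\emph{Ann. of Math.} 48 (1947), 326--341.

\bibitem[FS90]{FS90} P.~J.~Freyd and A.~Scedrov.
\emph{Categories, Allegories}. North-Holland, 1990.

\bibitem[GP04]{GP04} M.~Grandis and R.~Par\'e.
Adjoint for double categories.
\emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 45 (2004), 193--240.

\bibitem[JY21]{JY21} N.~Johnson and D.~Yau.
\emph{2-Dimensional Categories}. Oxford University Press, 2021.

\bibitem[Kel74]{Kel74} G.~M.~Kelly.
Doctrinal adjunction. In \emph{Category Seminar}, Lecture Notes in Math. 420,
Springer, 1974, 257--280.

\bibitem[Lac10]{Lac10} S.~Lack.
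Icons. \emph{Appl. Categ. Structures} 18 (2010), 289--307.

\bibitem[Lam22]{Lam22} M.~Lambert.
Double categories of relations. \emph{Theory Appl. Categ.} 38 (2022). arXiv:2107.07621.

\bibitem[Law15]{Law15} F.~Lawler.
\emph{Fibrations of predicates and bicategories of relations}.
PhD thesis, Trinity College Dublin. arXiv:1502.08017, 2015.

\bibitem[Nas25]{Nas25} H.~Nasu.
Virtual double categories of relations relative to fibrations. arXiv:2501.17869.

\bibitem[Pat24a]{Pat24a} E.~Patterson.
Products in double categories, revisited. arXiv:2401.08990.

\bibitem[Pat24b]{Pat24b} E.~Patterson.
Transposing cartesian and other structure in double categories. arXiv:2404.08835.

\bibitem[Pow89]{Pow89} A.~J.~Power.
Coherence for bicategories with finite bilimits I. In \emph{Categories in Computer
Science and Logic}, Contemp. Math. 92, 1989, 341--347.

\bibitem[Shu08]{Shu08} M.~Shulman.
Framed bicategories and monoidal fibrations.
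\emph{Theory Appl. Categ.} 20 (2008), 650--738.

\bibitem[Shu10]{Shu10} M.~Shulman.
Constructing symmetric monoidal bicategories. arXiv:1004.0993.

\bibitem[Tri09]{Tri09} T.~Trimble.
Cartesian bicategory. nLab, 2009.
\url{https://ncatlab.org/nlab/show/cartesian+bicategory}.

\bibitem[Ver92]{Ver92} D.~Verity.
\emph{Enriched categories, internal categories and change of base}.
PhD thesis, University of Cambridge, 1992. Repr. Theory Appl. Categ. 20 (2011).

\bibitem[Woo82]{Woo82} R.~J.~Wood.
Abstract pro arrows I.
\emph{Cah. Topol. G\'eom. Diff\'er.} 23 (1982), 279--290.

\end{thebibliography}

\end{document}
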